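# Exact clustering of semi-random Gaussian mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the semi-random Gaussian mixture model of Awasthi and Vijayaraghavan, an adversary may move every sample towards the mean of its component. Their algorithm needs separation $\Delta\gtrsim\sqrt{k\log N}$ and misclassifies $\tilde O(kd/\Delta^4)$ points, which is nearly optimal among $k$-means solutions. We show that a reweighted Lloyd iteration misclassifies no point, at separation $(1+\varepsilon)\sqrt{8\log(kN)}$. The constant 8 is sharp. With a sum-of-squares initialization, balanced mixtures are recovered exactly in polynomial time at separation $O(\sqrt{\log N}+k^\gamma)$, for every fixed $\gamma>0$. We also prove that statistical query algorithms cannot avoid the term $k^\gamma$, even when all covariances are the identity. Without the adversary, that case is solvable in polynomial time at polylogarithmic separation.

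## 1. Introduction

### The model

Let $C_1,\dots,C_k$ partition $[N]$, with $k\ge2$ and $N\ge 3$. For $s\in C_i$ we observe
$$x_s=\mu_i+\lambda_sg_s\in\mathbb R^d .$$
The vectors $g_s\sim\mathcal N(0,\Sigma_i)$ are independent, and the unknown covariances satisfy $\Sigma_i\preceq I$. An adversary chooses all $\lambda_s\in[0,1]$ after seeing all the $g_s$. This is the model of [AV], scaled so that $\sigma=1$.

Put $N_i=|C_i|$ and $\Delta_{ij}=|\mu_i-\mu_j|$. The algorithm knows $k$ and lower bounds $n\le\min N_i$ and $\Delta\le\min_{i\ne j}\Delta_{ij}$. Set
$$w=n/N,\qquad L=10\sqrt{\log N}.$$
The letter $C$ denotes absolute constants. As usual, running times count arithmetic operations and ignore rounding in semidefinite programs.

### Previous results

**With the adversary.**

- Awasthi and Vijayaraghavan [AV, Theorem 3.1] assume $\Delta\ge C\sqrt{\min(k,d)\log N}$ and $N\ge k^2d^2/w^2$. They misclassify $\tilde O(kd/\Delta^4)$ points. They also construct instances on which every locally optimal $k$-means solution misclassifies $\Omega(kd/\Delta^4)$ points.
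- Fei and Chen [FC] analyse a semidefinite relaxation for equal cluster sizes and separation at least of order $\sqrt k$. Their error fraction is $e^{-\Omega(\Delta^2)}$ plus an additive term caused by the adversary.

These are the best guarantees I know for this model.

**Without the adversary.**

- For identity covariances, nearly equal sizes and small $k$, Chen and Yang [CY] show that the threshold for exact recovery is $\Delta^2=4\big(1+\sqrt{1+kd/(N\log N)}\big)\log N$. Their impossibility result holds for all $k\le\log N$.
- Sum-of-squares algorithms handle separation $k^\gamma$ [HL, KSS]. A matching statistical query lower bound uses non-spherical covariances [DKPZ].
- For identity covariances, Liu and Li [LL] learn the mixture in polynomial time at separation $(\log (k/w))^{1/2+\gamma}$.

### New results

**Theorem 1 (rough centres give exact recovery).** There are absolute constants $c,C_0>0$ with the following property. Let $0<\varepsilon\le1$ and $\tau=c\varepsilon\Delta$, and suppose
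$$\Delta\ge(1+\varepsilon)\sqrt{8\log(kN)},\qquad n\tau^2\ge C_0(d+\log^2N).\tag{1}$$
With probability at least $1-(kN)^{-\varepsilon}-C/N$, the following holds simultaneously for all choices of the adversary and all $c_1,\dots,c_k$ with $|c_i-\mu_i|\le\tau$. Started from these centres, the algorithm of Section 3 returns exactly $C_1,\dots,C_k$, in time $O(Nkd\log N)$.

**Theorem 2 (exact recovery from the data alone).** Let $0<\varepsilon\le1$ and $n\ge\log^2N$. Suppose
$$\Delta\ge\max\Big\{(1+\varepsilon)\sqrt{8\log(kN)},\ C\rho/\varepsilon\Big\},$$
where $\rho$ is given by any one row below. Then the planted partition can be recovered exactly with probability at least $1-(kN)^{-\varepsilon}-C/N$.

| | $\rho$ | extra assumption | time |
|---|---|---|---|
| (a) | $\sqrt{(1+d/n)/w}$ | none | $\mathrm{poly}(N,d)$ |
| (b) | $\sqrt t\,w^{-1/(2t)}$, any integer $t\ge1$ | $n\ge(\sqrt d+L)^{2t}\log N$ | $N^{O(t)}$ |
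| (c) | $\sqrt{\log N}+\sqrt{k(d+\log N)/n}$ | none | unrestricted |

For balanced clusters ($w\asymp1/k$) with $k\le d$, and fixed $\gamma>0$, the comparison is as follows.

| | separation | sample size | errors |
|---|---|---|---|
| [AV] | $\sqrt{k\log N}$ | $k^4d^2$ | $\tilde O(kd/\Delta^4)$ |
| Theorem 2(a) | $\sqrt k+\sqrt{\log N}$ | $k(d+\log^2N)$ | $0$ |
| Theorem 2(b) | $k^\gamma+\sqrt{\log N}$ | $(dk)^{O(1/\gamma)}$ | $0$ |

For balanced clusters with $k=o(\log N)$ and $d=O(N/k)$, part (a) works at $\Delta^2=(8+o(1))\log N$. By [CY] this is optimal even without the adversary. The theorem also shows that the lower bound of [AV] is a limitation of the $k$-means objective and is not information-theoretic.

A *statistical query* (SQ) of tolerance $\zeta$ is a function $f:\mathbb R^d\to[-1,1]$. An oracle answers it with any value within $\zeta$ of its expectation.

**Theorem 3 (hardness for spherical components).** Let $d\to\infty$, $k=d^4$, $3\le\Delta\le d^{1/100}$ and $t=\lfloor\log d/(100\log\Delta)\rfloor$. There is an equal-weight mixture of $k$ Gaussians $\mathcal N(\mu_i,I)$ with separation at least $\Delta$, and a monotone adversary acting independently on each sample, with the following property. Rotate the resulting distribution by a uniformly random $O\in SO(d)$. Against a suitable oracle, any algorithm making at most $\exp(d^{1/20})$ queries of tolerance $d^{-t/5}$ has probability $o(1)$ of outputting a point within $\Delta/2$ of one of the means.

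Tolerance $\zeta$ is conventionally read as $\zeta^{-2}$ samples, so the bound is $d^{\Omega(\log k/\log\Delta)}$. For $\log d\le\Delta\le d^{1/100}$, Theorem 2(b) with parameter $\lceil2\log k/\log\Delta\rceil$ clusters these instances exactly from $d^{O(\log k/\log\Delta)}$ samples. The exponents match up to a constant factor. At $\Delta=\log k$ the lower bound is superpolynomial, whereas [LL] learns the unperturbed mixture in polynomial time.

### Very unbalanced clusters

The hypotheses of [AV] give $n\ge kd\sqrt N$, so they imply (1) with $\varepsilon=1$. Their algorithm is stated to produce centres within distance 8 of the means. Theorem 1 turns any such centres into a clustering with no errors, under their hypotheses and for every $w$.

One caveat applies. The absence of $w$ from their separation rests on a boosting lemma (Lemma B.2 of the arXiv version) that I could not verify: its proof replaces the square of a sum by the sum of the squares. Without boosting, their initialization asks for $\Delta\gtrsim\sqrt{k\log N/w}$, and Theorem 2(a) covers that whole range. Theorem 2(c) covers their stated range, but inefficiently. I do not give a polynomial-time initialization whose separation is independent of $w$. No proof below uses a result of [AV].

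## 2. Properties the adversary cannot change

We may assume $\Sigma_i\ne0$, since otherwise we can take $\Sigma_i=I$ and $\lambda_s=0$. Write
$$u_s=g_s/|g_s|,\qquad y_s=\lambda_sg_s=r_su_s,\qquad 0\le r_s\le|g_s|.$$
Let $S_j=\sum_{a\in C_j}u_a$, $S_{j,s}=\sum_{a\in C_j\setminus\{s\}}u_a$ and $R_j=\max_{a\in C_j}|g_a|$.

**Lemma 4.** Assume the first inequality in (1). With probability at least $1-(kN)^{-\varepsilon}-C/N$, all of the following hold.

- **(E1)** $2\langle g_s,\mu_j-\mu_i\rangle\le(1-\varepsilon/4)\Delta_{ij}^2$ for $s\in C_i$ and $j\ne i$.
- **(E2)** $|\langle g_s,u_a\rangle|\le L$ for $a\ne s$, and $|\langle g_s,S_{j,s}\rangle|\le L|S_{j,s}|$ for all $j,s$.
- **(E3)** $R_j\le\sqrt d+L$ and $(|S_j|+1)R_j\le C\sqrt{N_j(d+\log^2N)}$ for all $j$.
- **(E4)** For every $B\subseteq[N]$ and all $b_s\in[-1,1]$,
$$\Big|\sum_{s\in B}b_su_s\Big|\le\sqrt{|B|}+L\sum_{s\in B}\frac1{|g_s|}.$$

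*Proof.* **(E1).** By a union bound, except with probability $(kN)^{-\varepsilon}$, every $\langle g_s,\mu_j-\mu_i\rangle$ is at most $(1+\varepsilon/2)\sqrt{2\log(kN)}\,\Delta_{ij}$. Now use $(1+\varepsilon/2)/(1+\varepsilon)\le1-\varepsilon/4$.

**(E2).** In each inner product the second vector is independent of $g_s$. So each inequality fails with probability at most $2N^{-50}$.

**(E3).** Let $T=\operatorname{tr}\Sigma_j\le d$. By Gaussian concentration, $\big||g_s|-\sqrt T\big|\le L$ for all $s\in C_j$, except with probability $O(N^{-10})$.

If $\sqrt T\le2L$, then $R_j\le3L$. Since $\mathbb E|S_j|^2=N_j$, the bounded differences inequality gives $|S_j|\le(1+L)\sqrt{N_j}$ except with probability $e^{-L^2/2}$.

If $\sqrt T>2L$, then $R_j\le\frac32\sqrt T$, and $S_j$ equals $S'=\sum_{s\in C_j}u_s\mathbf 1\{|g_s|\ge\sqrt T/2\}$. The $g_s$ are symmetric, so we may multiply them by independent random signs. The contraction principle with $q=L^2$ then gives
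$$(\mathbb E|S'|^q)^{1/q}\le\frac2{\sqrt T}\Big(\mathbb E\Big|\sum_{s\in C_j}g_s\Big|^q\Big)^{1/q}\le\frac{2\sqrt{N_j}}{\sqrt T}(\sqrt T+C\sqrt q)\le C\sqrt{N_j}.$$
By Markov's inequality, $|S'|\le C\sqrt{N_j}$ except with probability $e^{-L^2}$. Both cases give (E3).

**(E4).** By convexity it suffices to treat signs $b_s=\pm1$. Fix an ordered list of distinct indices $s_1,\dots,s_m$ with signs. Put
$$Y_j=\sum_{l\le j}b_{s_l}u_{s_l},\qquad \xi_j=\langle g_{s_j},Y_{j-1}\rangle/|Y_{j-1}|,$$
with $\xi_j=0$ if $Y_{j-1}=0$. Given the earlier vectors, $\xi_j$ is a centred Gaussian of variance at most 1. Hence $\mathbb E\exp(\sum\xi_j^2/4)\le2^{m/2}$, and
$$\Pr\Big[\sum_{j\le m}|\xi_j|>mL/2\Big]\le2^{m/2}e^{-mL^2/16}.$$
There are at most $(2N)^m$ signed lists of length $m$. So, except with probability $O(N^{-3})$, every signed list of every length $m$ satisfies $\sum_{j\le m}|\xi_j|\le mL/2$.

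Now order $B$ so that $a_j=1/|g_{s_j}|$ is nonincreasing. The bound applies to every prefix, so summation by parts gives $\sum a_j|\xi_j|\le\frac L2\sum a_j$. Also
$$|Y_j|^2\le|Y_{j-1}|^2+1+2a_j|\xi_j||Y_{j-1}|.$$
Thus $Y=\max_j|Y_j|$ satisfies $Y^2\le|B|+LY\sum a_j$, which gives (E4). ∎

## 3. Proof of Theorem 1

**Algorithm.** Fix the weights
$$\omega_s=\frac1{2\tau+\min_j|x_s-c_j|}$$
and start from $m_j=c_j$. Repeat the following steps $\lceil\log_2N\rceil+1$ times.

1. Assign each point to its nearest $m_j$, obtaining cells $\hat C_j$.
2. Replace $m_j$ by the $\omega$-weighted mean of $\hat C_j$, projected onto the ball of radius $8\tau$ around $c_j$. If the cell is empty, keep $m_j$.

Output the cells of the final centres.

The weights are a regularized form of Weiszfeld's weights for the geometric median [W]. They nearly cancel the adversary's scalings. The remaining error is an $\ell_1$-bounded combination of the directions $u_a$, and by (E2) it cannot be aligned with the noise of another sample. Contraction arguments for the ordinary Lloyd iteration appear in [AV, LZ].

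We work on the event of Lemma 4, and the rest of the proof is deterministic. Note that $L\le4\Delta$. The constants $C$ below do not depend on $c$.

### Step 1: weighted means of the true clusters

By (E1), for $s\in C_i$ and $j\ne i$,
$$|x_s-\mu_j|^2-|x_s-\mu_i|^2\ge\varepsilon\Delta_{ij}^2/4.\tag{2}$$
So $\min_j|x_s-\mu_j|=r_s$, and therefore $r_s+\tau\le1/\omega_s\le r_s+3\tau$. With $\beta_s=\omega_sr_s\in[0,1]$ we obtain
$$\omega_sy_s=\beta_su_s,\qquad 0\le1-\beta_s\le3\tau\omega_s.\tag{3}$$

Let $Z_j=\sum_{a\in C_j}\omega_a$, let $m_j^*$ be the weighted mean of $C_j$, and put
$$e_j=m_j^*-\mu_j=\frac{S_j}{Z_j}-\sum_{a\in C_j}\frac{1-\beta_a}{Z_j}u_a .$$
By (3), the coefficients in the last sum are nonnegative and total at most $3\tau$.

We have $Z_j\ge N_j/(R_j+3\tau)$. Both $|S_j|$ and $|S_{j,s}|$ are at most $\min(N_j,|S_j|+1)$. So (E3) and (1), with $C_0$ large, show that $|S_j|/Z_j$ and $|S_{j,s}|/Z_j$ are at most $4\tau$. Together with (E2), this gives
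$$|e_j|\le7\tau,\qquad |\langle y_s,e_j\rangle|\le7L\tau\ \ (s\notin C_j),\qquad \langle y_s,e_j\rangle\ge-7L\tau\ \ (s\in C_j).\tag{4}$$
For the last bound, separate the term $\omega_sy_s/Z_j$ from $e_j$. Its inner product with $y_s$ is nonnegative, and (E2) applies to the rest.

In particular, $m_j^*$ lies in the ball onto which we project. For the current centres put
$$f_j=m_j-m_j^*,\qquad F=\sum_j|f_j|^2.$$
At all times $|f_j|\le16\tau$ and $|m_j-\mu_j|\le9\tau$.

### Step 2: centre errors control misassignments

Let $s\in C_i$ and $j\ne i$. Expand the squares using $m_l=\mu_l+e_l+f_l$, and apply (2) and (4):
$$|x_s-m_j|^2-|x_s-m_i|^2\ge\frac{\varepsilon\Delta_{ij}^2}4-\big(18\tau\Delta_{ij}+81\tau^2+28L\tau\big)-2|\langle y_s,f_i\rangle|-2|\langle y_s,f_j\rangle|.$$
For small $c$ the bracket is at most $\varepsilon\Delta_{ij}^2/8$. So if $s$ is assigned to $j$, some $l(s)\in\{i,j\}$ satisfies $|\langle y_s,f_{l(s)}\rangle|\ge\varepsilon\Delta_{ij}^2/32$. In particular $r_s>0$.

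Let $M$ be the set of misassigned points. Put
$$\theta=\varepsilon\Delta^2/32,\qquad R=\sqrt d+L+3\tau,\qquad \kappa_s=|\langle u_s,f_{l(s)}\rangle|/\theta\quad(s\in M).$$
Every point has $\omega_s\ge1/R$, and (1) gives $R^2\le Cn\tau^2$. For $s\in C_i$ misassigned to $j$ we have $\kappa_sr_s\ge\Delta_{ij}/\Delta\ge1$. Hence
$$\kappa_s\ge1/|g_s|,\qquad \kappa_s\ge\omega_s\ge1/R,\qquad \omega_s\Delta_{ij}\le\Delta\kappa_s.\tag{5}$$
Write $\kappa(B)=\sum_{s\in B}\kappa_s$. For $B\subseteq M$ and $|b_s|\le1$, (5) and (E4) give
$$|B|\le R\kappa(B),\qquad\Big|\sum_{s\in B}b_su_s\Big|\le\sqrt{R\kappa(B)}+L\kappa(B).\tag{6}$$

Apply (6) to $A_l=\{s\in M:l(s)=l\}$, with $b_s$ the sign of $\langle u_s,f_l\rangle$:
$$\theta\kappa(A_l)\le|f_l|\big(\sqrt{R\kappa(A_l)}+L\kappa(A_l)\big).$$
For small $c$ we have $L|f_l|\le16L\tau\le\theta/2$. So $\kappa(A_l)\le4R|f_l|^2/\theta^2$. Summing over $l$,
$$\kappa(M)\le4RF/\theta^2,\qquad |M|\le4R^2F/\theta^2.\tag{7}$$

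### Step 3: misassignments control the new centre errors

Let $B_j=\hat C_j\triangle C_j$ and $K_j=\kappa(B_j)$, so that $\sum_jK_j=2\kappa(M)$. We claim that the error $f_j'$ after the update satisfies
$$|f_j'|^2\le C\tau\Delta RK_j/n.\tag{8}$$

If $|B_j|>n/2$, then $K_j\ge n/(2R)$, and (8) follows from $|f_j'|\le16\tau$.

Otherwise $\hat C_j$ has total weight $\hat Z_j\ge n/(2R)$. Since $\sum_{s\in C_j}\omega_s(x_s-m_j^*)=0$, its weighted mean $\hat m_j$ satisfies
$$\hat m_j-m_j^*=\frac1{\hat Z_j}\sum_{s\in B_j}\pm\big(\beta_su_s+\omega_s(\mu_{i(s)}-\mu_j)-\omega_se_j\big),$$
where $i(s)$ is the true label of $s$. By (4), (5) and (6),
$$|\hat m_j-m_j^*|\le a+b,\qquad a=\frac{2R}n\sqrt{RK_j},\qquad b=\frac{2R}n(L+\Delta+7\tau)K_j.$$
Projection does not increase the distance to $m_j^*$, and it also enforces $|f_j'|\le16\tau$. So $|f_j'|\le a+\min(b,16\tau)$, and $|f_j'|^2\le2a^2+32\tau b$. Since $R^2\le Cn\tau^2$ and $\tau\le\Delta$, this proves (8).

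### Step 4: contraction

By (7) and (8), the new value $F'$ of $F$ satisfies
$$F'\le\frac{C\tau\Delta R^2}{n\theta^2}F\le\frac{C\tau^3\Delta}{\theta^2}F\le Cc^3F\le F/2$$
for small $c$. Initially $F\le64k\tau^2$. After $T$ rounds, (7) gives
$$|M|\le Cnk\,\tau^4\theta^{-2}2^{-T}\le N2^{-T}.$$
This is less than 1 when the algorithm stops. ∎

## 4. Proof of Theorem 2

In all three cases $n\rho^2\ge\frac12(d+\log^2N)$, so (1) holds when the constant in Theorem 2 is large. By Theorem 1 it remains to find one centre within $\tau$ of each mean.

For (a) and (b) we use the moment program of [HL, KSS]. We round it by conditioning on one point, an idea from list-decodable regression [KKK, RY].

We use the **matrix Chernoff bounds** [T]. Let $W$ be a sum of independent positive semidefinite $D\times D$ matrices, each of norm at most $\Lambda$.

- If $\mathbb EW\preceq mI$, then $\Pr[\lambda_{\max}(W)\ge6m]\le D(e/6)^{6m/\Lambda}$.
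- If $\mathbb EW\succeq mI$, then $\Pr[\lambda_{\min}(W)\le m/2]\le De^{-m/(8\Lambda)}$.

### Moment certificates survive the adversary

**Lemma 5.** In case (a) let $t=1$ and $K=C(1+d/n)$. In case (b) let $K=12t^t$. With probability $1-O(1/N)$, for every $i$ and every adversary, the polynomial
$$K|v|^{2t}-\frac1{N_i}\sum_{s\in C_i}\langle y_s,v\rangle^{2t}$$
is a sum of squares in $v$.

*Proof.* The difference $\langle g_s,v\rangle^{2t}-\langle y_s,v\rangle^{2t}=(1-\lambda_s^{2t})\langle g_s,v\rangle^{2t}$ is a square. So we may replace $y_s$ by $g_s=\Sigma_i^{1/2}z_s$, with $z_s$ standard Gaussian. The polynomial $|v|^{2t}-(v^\top\Sigma_iv)^t$ is the product of $v^\top(I-\Sigma_i)v$ and a sum of squares. By substituting $\Sigma_i^{1/2}v$ for $v$, it therefore suffices to treat the $z_s$.

In case (a), the matrix with columns $z_s$, $s\in C_i$, has norm at most $\sqrt{N_i}+\sqrt d+L$ except with probability $e^{-L^2/2}$. This gives the claim.

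In case (b), let $X_s=z_s^{\otimes t}(z_s^{\otimes t})^\top$ and $G=I+\mathbb EX_s$. Apply matrix Chernoff to
$$G^{-1/2}X_sG^{-1/2}\,\mathbf 1\{|z_s|\le\sqrt d+L\},$$
with $m=N_i$, $\Lambda=(\sqrt d+L)^{2t}$ and $D=d^t\le N$. Except with probability $O(N^{-3})$, no term is truncated and $N_i^{-1}\sum X_s\preceq6G$. Evaluate both sides on $v^{\otimes t}$. The form $G$ gives $(1+(2t-1)!!)|v|^{2t}$, and $(2t-1)!!\le t^t$. ∎

### The program

Take variables $q\in\mathbb R^N$, $\nu\in\mathbb R^d$ and $B\in\mathbb R^{d^t\times d^t}$, with constraints
$$q_s^2\le1/n,\qquad\sum_sq_s^2=1,\qquad K|v|^{2t}-\sum_sq_s^2\langle x_s-\nu,v\rangle^{2t}=|Bv^{\otimes t}|^2.$$
The last identity is imposed coefficient by coefficient in $v$.

Write $P\preceq Q$ in degree $m$ if $Q-P$ is a sum of terms of degree at most $m$, each of which is a square, a square times $1/n-q_s^2$, or a multiple of an equality constraint. A *pseudo-expectation of degree $m$* is a linear functional on polynomials of degree at most $m$ that maps 1 to 1 and respects $\preceq$.

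Find a pseudo-expectation $\tilde{\mathbb E}$ of degree $4t+6$ with $\tilde{\mathbb E}q_s^2=1/N$ for all $s$. This is a semidefinite program of size $(N+d^{2t})^{O(t)}$, which gives the stated running times.

The program is feasible. By Lemma 5, the choice $q=N_i^{-1/2}\mathbf 1_{C_i}$, $\nu=\mu_i$ extends to a solution of the constraints. Average these solutions with weights $w_i=N_i/N$.

Put
$$\alpha_i=\sum_{s\in C_i}q_s^2,\qquad D_i=|\nu-\mu_i|^2,\qquad \delta=2(K/w)^{1/(2t)}=O(\rho).$$

**Lemma 6.** Every pseudo-expectation $\mathbb E'$ of degree at least $4t+4$ satisfies
$$\mathbb E'[\alpha_iD_i]\le\delta^2\big((1-1/t)\,\mathbb E'\alpha_i+w_i/t\big).$$
In particular $\sum_i\mathbb E'[\alpha_iD_i]\le\delta^2$.

*Proof.* Put $v=\nu-\mu_i$. For $s\in C_i$ we have $D_i=\langle y_s,v\rangle-\langle x_s-\nu,v\rangle$. The binary form $2^{2t-1}(a^{2t}+b^{2t})-(a-b)^{2t}$ is nonnegative, hence a sum of squares. Using Lemma 5 and the constraints, we get in degree $4t+2$
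$$\alpha_iD_i^{2t}\preceq2^{2t-1}\sum_{s\in C_i}q_s^2\big(\langle y_s,v\rangle^{2t}+\langle x_s-\nu,v\rangle^{2t}\big)\preceq2^{2t-1}\Big(\frac{N_i}n+1\Big)KD_i^t\preceq\delta^{2t}w_iD_i^t.$$

Let $a_j=\mathbb E'[\alpha_iD_i^j]$. Multiplying by $\alpha_i$ and using Cauchy–Schwarz gives
$$a_t^2\le\mathbb E'[\alpha_i^2D_i^{2t}]\le\delta^{2t}w_ia_t .$$
So $a_t\le\delta^{2t}w_i$. Since $\alpha_iD_i^{j-1}$ is a sum of squares, Cauchy–Schwarz also gives $a_j^2\le a_{j-1}a_{j+1}$ for $1\le j<t$. Hence $a_1\le a_0^{1-1/t}a_t^{1/t}$, and the weighted AM–GM inequality finishes the proof. ∎

### Rounding

For each $s$, the functional $\mathbb E_sP=N\tilde{\mathbb E}[q_s^2P]$ is a pseudo-expectation of degree $4t+4$. Compute
$$\nu_s=\mathbb E_s\nu,\qquad V_s=\mathbb E_s|\nu-\nu_s|^2,$$
and keep $\nu_s$ if $V_s\le\delta^2$.

*Every mean is within $\delta$ of a kept point.* Since $\tilde{\mathbb E}\alpha_i=w_i$, Lemma 6 gives
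$$\frac1{N_i}\sum_{s\in C_i}\big(V_s+|\nu_s-\mu_i|^2\big)=\frac{\tilde{\mathbb E}[\alpha_iD_i]}{w_i}\le\delta^2.$$

*Every kept point is within $2\delta$ of a mean.* Lemma 6 applied to $\mathbb E_s$ gives
$$\min_i|\nu_s-\mu_i|^2\le\sum_i\mathbb E_s[\alpha_i]\,|\nu_s-\mu_i|^2\le2V_s+2\sum_i\mathbb E_s[\alpha_iD_i]\le4\delta^2.$$

Take a maximal set of kept points with pairwise distances greater than $4\delta$. Since $\Delta>8\delta$, it consists of exactly one point within $2\delta\le\tau$ of each mean. This proves (a) and (b).

### Case (c)

Call a set of points *tight around $z$* if, for every unit vector $v$, fewer than $n/(2k)$ of them satisfy $|\langle x-z,v\rangle|>\tau/2$.

Each $C_i$ is tight around $\mu_i$. To see this, let $A=\{s:|\langle g_s,v\rangle|>\tau/2\}$ and $W=\sum_{s\in A}1/|g_s|$. By (E4), $\tau W/2\le\sqrt{|A|}+LW$. In case (c) we have $\tau\ge4L$, and by (E3) we have $W\ge|A|/(\sqrt d+L)$. So
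$$|A|\le16(\sqrt d+L)^2/\tau^2<n/(2k).$$

Take any partition into $k$ parts, each tight around some centre. Each $C_i$ shares at least $n/k$ points with some part, with centre $z$ say. In the direction of $z-\mu_i$, one of the shared points is within $\tau/2$ of both $z$ and $\mu_i$. Thus $|z-\mu_i|\le\tau$. Different means receive different centres because $\Delta>2\tau$. ∎

## 5. Proof of Theorem 3

The adversary moves each point inwards and stops it on one of two spheres centred at the origin. By biasing this choice, it cancels all spherical harmonics of degrees $1,\dots,t$ on both spheres. Deriving SQ bounds from moment matching follows [DKS], and matching moments by duality over random means follows [DKPZ]. The two-sphere construction is what allows identity covariances.

Notation in this section is local, and $d$ is sufficiently large.

### Facts about spherical harmonics

Give $\mathbb S=S^{d-1}$ and $SO(d)$ their uniform probability measures. Let $\mathcal H_\ell$ be the space of spherical harmonics of degree $\ell$. Its dimension $D_\ell$ is nondecreasing in $\ell$ and is at least $\binom{d+\ell-2}{\ell}$. We use three standard facts.

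**(F1) Schur orthogonality.** For $f,a\in\mathcal H_\ell$, the function $O\mapsto\langle f\circ O,a\rangle$ has $L^2$ norm $\|f\|_2\|a\|_2/\sqrt{D_\ell}$.

**(F2) Hypercontractivity.** A linear combination $F$ of such functions, of degrees at most $\ell\le d-2$, satisfies $\|F\|_q\le q^{2\ell}\|F\|_2$ for all $q\ge2$. In particular this holds for polynomials of degree at most $\ell$ on $\mathbb S$.

This follows from the Bakry–Émery criterion and Gross's theorem [BGL, Chapter 5]. In the metric $\frac12\operatorname{tr}X^\top Y$, the group has Ricci curvature $(d-2)/2$. So the heat semigroup at time $\log(q-1)/(d-2)$ is a contraction from $L^2$ to $L^q$. The functions of degree $j$ have Laplace eigenvalue $j(j+d-2)$.

**(F3) The Funk–Hecke and Laplace formulas** [AH, Chapter 2]. Averaging over the points at angle $\psi$ from a given point acts on $\mathcal H_\ell$ as multiplication by $\mathbb E(\cos\psi+\mathrm i\,\xi\sin\psi)^\ell$. Here $\xi$ is one coordinate of a uniform point of $S^{d-2}$.

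### Step 1: exit distributions

Let $r_1=\sqrt d/4$ and $r_2=\sqrt d/2$. For $b,u\in\mathbb S$, the ray from $\Delta b$ in direction $u$ meets the sphere $r_j\mathbb S$ in a unique point $r_j\theta_j(b,u)$.

Fix $b$ and $j$, and put $\beta=\Delta b/r_j$, so that $|\beta|\le4\Delta/\sqrt d$. For uniform $u$, the solid angle formula shows that $\theta_j$ has density
$$\varphi(\theta)=\frac{1-\langle\beta,\theta\rangle}{|\theta-\beta|^d}.$$
Moreover
$$|\theta_j-\beta|=\sqrt{1-|\beta|^2+\langle\beta,u\rangle^2}-\langle\beta,u\rangle\ge1-|\beta|^2-|\langle\beta,u\rangle|.$$
Thus $\varphi(\theta_j)\le2\exp(2d|\beta|^2+2d|\langle\beta,u\rangle|)$. Using $\mathbb Ee^{\langle z,u\rangle}\le e^{|z|^2/(2d)}$, we get for $0<\eta\le1$
$$\int\varphi^{1+\eta}=\mathbb E_u\,\varphi(\theta_j)^\eta\le4e^{64\eta\Delta^2}.\tag{9}$$

Apply Hölder's inequality with $\eta=\Delta^{-2}$, and then (F2) with $q=4(1+\Delta^2)\le\Delta^4$. For every polynomial $p$ of degree at most $\ell\le d-2$,
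$$\Big(\int p^4\varphi\Big)^{1/4}\le C\Delta^{8\ell}\|p\|_2.\tag{10}$$
For $\ell\le t$ the factor $C\Delta^{8\ell}$ is at most $H:=d^{0.1}$.

### Step 2: the choice of sphere affects every low-degree test

Let $\mathcal V$ be the space of pairs $p=(p_1,p_2)$ with $p_j\in\mathcal H_1\oplus\dots\oplus\mathcal H_t$. Give it the norm $\|p\|^2=\|p_1\|_2^2+\|p_2\|_2^2$. Define
$$\mathcal Dp(b,u)=p_1(\theta_1)-p_2(\theta_2),\qquad \mathcal Tp(b)=\mathbb E_u\big[p_1(\theta_1)+p_2(\theta_2)\big].$$
By (10), for every $b$,
$$\|\mathcal Dp(b,\cdot)\|_4\le2H\|p\|,\qquad|\mathcal Tp(b)|\le2H\|p\|.\tag{11}$$

Now let $b$ and $u$ be independent and uniform. The law of $(\theta_1,\theta_2)$ is rotation invariant, so $\mathbb E_b\mathcal Tp(b)=0$. We claim that
$$\mathbb E_{b,u}(\mathcal Dp)^2\ge\frac2d\|p\|^2.\tag{12}$$

Let $z$ be the component of $\Delta b$ orthogonal to $u$. Both $\theta_j$ are nonnegative combinations of $u$ and $z$, and $\theta_j$ makes the angle $\arcsin(|z|/r_j)$ with $u$. So the angle $\psi$ between them lies in $[2|z|/\sqrt d,\ \pi/2]$. It follows that
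$$\mathbb E\sin^2\psi\ge\mathbb E|z|^2/d=\Delta^2(1-1/d)/d\ge8/d.$$

By (F3), $\mathbb E\,p_1(\theta_1)p_2(\theta_2)=\sum_{\ell=1}^t\gamma_\ell\langle p_{1,\ell},p_{2,\ell}\rangle$, where $p_{j,\ell}$ is the component of $p_j$ in $\mathcal H_\ell$ and
$$|\gamma_\ell|\le\mathbb E\sqrt{1-(1-\xi^2)\sin^2\psi}\le1-\tfrac14\mathbb E\sin^2\psi\le1-2/d.$$
Expanding the square proves (12).

### Step 3: the instance

Draw $b_1,\dots,b_k$ independently and uniformly from $\mathbb S$, and put $\mu_i=\Delta b_i$. From now on regard $\mathcal Dp$ as a function of $(i,u)$ in the probability space $[k]\times\mathbb S$. Put $\bar{\mathcal T}p=k^{-1}\sum_i\mathcal Tp(b_i)$. With positive probability, all three of the following statements hold.

1. **All $|\mu_i-\mu_j|\ge\Delta$.** This fails with probability at most $k^2e^{-d/8}$.
2. **$|\bar{\mathcal T}p|\le4Hk^{-1/2}\|p\|=4d^{-1.9}\|p\|$ for all $p\in\mathcal V$.** The functional $\bar{\mathcal T}$ is an average of independent centred functionals of norm at most $2H$. Its expected squared norm is at most $4H^2/k$, so this fails with probability at most $1/4$.
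3. **$\|\mathcal Dp\|_2^2\ge\|p\|^2/d$ for all $p\in\mathcal V$.** By (11), (12) and matrix Chernoff, this fails with probability at most $2(d+1)^t\exp(-k/(16dH^2))=o(1)$.

Fix such means. By Hölder's inequality and (11),
$$\|\mathcal Dp\|_1\ge\frac{\|\mathcal Dp\|_2^3}{\|\mathcal Dp\|_4^2}\ge\tfrac14d^{-1.7}\|p\|\ge|\bar{\mathcal T}p|.$$
So $\mathcal Dp\mapsto-\bar{\mathcal T}p$ is a well-defined functional of norm at most 1 on a subspace of $L^1([k]\times\mathbb S)$. By the Hahn–Banach theorem there are measurable functions $h_i:\mathbb S\to[-1,1]$ with
$$\bar{\mathcal T}p+\mathbb E_{i,u}\big[h_i(u)\,\mathcal Dp(b_i,u)\big]=0\qquad\text{for all }p\in\mathcal V.\tag{13}$$

**The adversary.** Given a sample $\mu_i+g$, let $u=g/|g|$. If $|g|<\frac34\sqrt d$, leave the sample unchanged. Otherwise move it to $r_1\theta_1(b_i,u)$ with probability $(1+h_i(u))/2$, and to $r_2\theta_2(b_i,u)$ with the remaining probability. Both targets lie on the ray from $\mu_i$ through the sample, at distance at most $r_2+\Delta\le\frac34\sqrt d$ from $\mu_i$. So the move is allowed.

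Let $P$ be the resulting law. Let $A$ be the law obtained by making the move regardless of $|g|$. Their total variation distance is $e^{-\Omega(d)}$.

Let $a_j$ be the density on $\mathbb S$ of the part of $A$ that lies on $r_j\mathbb S$, and let $a_{j,\ell}$ be its component in $\mathcal H_\ell$. The left side of (13) equals $2\int(a_1p_1+a_2p_2)$. Hence
$$a_{j,\ell}=0\qquad(1\le\ell\le t).$$
Also $a_j$ is nonnegative and is bounded by an average of densities $\varphi$. Apply (9) with $\eta=1$, and apply (10) to $\|a_{j,\ell}\|_2^2=\int a_ja_{j,\ell}$. This gives
$$\|a_j\|_2\le2e^{32\Delta^2},\qquad\|a_{j,\ell}\|_2\le C\Delta^{8\ell}\le d^{0.1\ell}\quad(1\le\ell\le d-2).\tag{14}$$

### Step 4: queries do not reveal the rotation

Put $\zeta=d^{-t/5}$, $q=d^{1/20}$ and $\ell_0=\lfloor d^{0.1}\rfloor$. Fix a query $f$. Let $f_j(\theta)=f(r_j\theta)$, with components $f_{j,\ell}\in\mathcal H_\ell$, and let $\bar f=\mathbb E_O\mathbb E_{x\sim A}f(Ox)$. Then
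$$\mathbb E_{x\sim A}f(Ox)-\bar f=\sum_{j=1}^2\sum_{\ell>t}F_{j,\ell}(O),\qquad F_{j,\ell}(O)=\langle f_{j,\ell}\circ O,\ a_{j,\ell}\rangle.$$

For $\ell\le\ell_0$ we have $D_\ell\ge d^{0.8\ell}$. By (F1), (F2) and (14),
$$\|F_{j,\ell}\|_q\le q^{2\ell}d^{0.1\ell}d^{-0.4\ell}=d^{-0.2\ell}.$$
So the sum of the terms with $t<\ell\le\ell_0$ has $L^q$ norm at most $4d^{-0.2}\zeta$. By Markov's inequality, it exceeds $\zeta/3$ in absolute value with probability at most $(12d^{-0.2})^q\le e^{-2q}$.

By (F1), (14) and Cauchy–Schwarz, the sum of the terms with $\ell>\ell_0$ has $L^2$ norm at most $4e^{32\Delta^2}d^{-0.4\ell_0}$. Since $\Delta^2\le d^{0.02}$ and $t\le\log d$, this sum also exceeds $\zeta/3$ in absolute value with probability at most $e^{-2q}$.

Replacing $A$ by $P$ changes the expectation by less than $\zeta/3$. So, with probability at least $1-2e^{-2q}$ over $O$, the number $\bar f$ is a valid answer to the query $f$. Let the oracle answer $\bar f$ whenever it is valid.

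Fix the algorithm's random bits and run it with the answers $\bar f$. This determines at most $e^q$ queries and an output $z$, none of which depends on $O$. The real execution agrees with this one except with probability $2e^{-q}$.

Finally, $|z-O\mu_i|\le\Delta/2$ forces the angle between $z$ and $Ob_i$ to be at most $\pi/6$. This happens for some $i$ with probability at most $ke^{-3d/8}$. The success probability is therefore at most $2e^{-q}+ke^{-3d/8}=o(1)$. ∎
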